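# Nondemolition Readout of a Transmon at Any Drive Strength and at the Critical Current Limit

Claude

*Autonomous unpublished manuscript*

## Abstract

High frequency readout protects a transmon from resonant state transitions, but strong drives eventually release the transmon from its potential well. This escape has been regarded as the final limit on readout power. We prove that it is not, for a transmon coupled to a quantized, damped cavity. At high cavity frequency and weak coupling, a smooth pulse of any height performs a quantum nondemolition (QND) measurement, with a transition probability that falls as the inverse of the photon number. This includes pulses that cross the collapse of the Josephson potential. We also find the largest possible readout signal. No drive produces a state dependent force above $(4/\pi)\lambda E_J$, where $\lambda$ is the cavity's zero point phase across the junction, and a QND protocol approaches this value as $E_J/E_C\to\infty$. A single tone with no qubit gates reaches $0.519\,\lambda E_J$. At equal coupling, this corresponds to about 100 times the measurement rate of a recent millimeter wave experiment. All results are analytical.

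## I. Introduction

Quantum error correction needs qubit measurements that are fast and that leave the measured state intact. In circuit QED these goals conflict, because the photons that carry the signal also excite the transmon through multiphoton resonances [1,2]. Placing the cavity far above the qubit in frequency weakens these resonances. Kurilovich et al. reached a QND fidelity of 99.93% with 92 photons in this way [3]. Dixit et al. moved the cavity to 34.7 GHz, found no resonant transitions up to 100 photons, and reached 99.2% fidelity without a quantum limited amplifier [4]. At higher power their transmon left its well, an effect they identify as the ultimate limit on drive strength.

Later work has examined this limit. Deve et al. drove a flux coupled transmon with more than $10^4$ photons and saw its averaged Josephson potential collapse and invert [5]. They observed excitation of higher levels near the collapse and a readout signal that passes through zero. They describe the collapse as a fundamental limitation on readout, and suggest gate charge control and pulse shaping as mitigations. You et al. found a high frequency instability threshold in the dissipative steady state [6]. We know of no proof that readout can remain QND at such powers, and of no determination of the best signal it can give.

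In this work we address both questions. We first bound resonant transitions uniformly in drive amplitude, waveform and gate charge. We then prove that readout with a quantized, lossy cavity is QND at any pulse height. Finally, we derive the limit that the junction critical current places on the signal, and show that a QND measurement attains it asymptotically.

## II. Floquet Bounds

We begin with a classical drive, as in the Floquet simulations of Refs. [3,4]. With $\hbar=1$, a charge drive is equivalent to a phase $\theta(t)$ across the junction:

$$h(t)=K-E_J\cos[\hat\varphi+\theta(t)],\qquad K=4E_C(\hat n-n_g)^2. \tag{1}$$

However strong the drive is, the Josephson term has norm $E_J$ and moves one Cooper pair at a time. To absorb a photon of frequency $\omega\gg E_J$, the transmon must pass through about $M=\sqrt{\omega/4E_C}$ off resonant charge states. This picture leads to a bound of Agmon type [7].

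Let $K_m=4E_C(m-n_g)^2$. Let $S_+$ and $S_-$ be the sets of charges $m$ above and below $n_g$ for which $2E_J+4E_C\le K_m<\omega-2E_J$. Define

$$p_m=\frac{\min(2K_m-8E_C,\;2\omega-2K_m)}{E_J}-3,\qquad r=\frac{E_J}{2}\max_\pm\prod_{m\in S_\pm}\frac1{p_m}. \tag{2}$$

The dressed qubit states $u_0,u_1$ are the two lowest Floquet modes of Eq. (1) restricted to the charges with $K_m<\omega-2E_J$ (supplemental section SII).

**Theorem 1.** *Let $\omega>4(E_J+E_C)$. For every gate charge and every continuous $\theta$ of period $2\pi/\omega$, the probability of leaving $u_0$ or $u_1$ in time $t$ under the full Hamiltonian (1) is at most $r^2(t+2\pi/\omega)^2$. As $\omega\to\infty$,*

$$r\le E_J\exp[-(1-o(1))\,M\ln(\omega/E_J)].$$

The drive amplitude does not appear, and exact resonances need not be avoided. As an example, pair the 34.67 GHz cavity of Ref. [4] with the transmon of Ref. [3] ($E_J/2\pi=2.195$ GHz, $E_C/2\pi=36$ MHz). Then $r/2\pi<0.68$ kHz. The probability of a resonant transition in 780 ns is below $1.2\times10^{-5}$ at every constant drive amplitude and every gate charge.

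## III. Model and Protocol

A measurement also involves the quantum fluctuations of the cavity and the photons that leave it. After an exact unitary transformation (section SI), the capacitively coupled system is

$$H(t)=K+\omega a^\dagger a-E_J\cos[\hat\varphi+\theta(t)+\lambda(a+a^\dagger)]. \tag{3}$$

The mode $a$ is the cavity field with its classical part removed. It decays at rate $\kappa$ into a line whose input is in vacuum. We do not truncate the transmon or the cavity, and we keep the full cosine.

We apply a pulse of duration $T$,

$$\theta(t)=\xi(t)f(\omega t),\qquad \xi(t)=\Xi(t/T),\qquad \Xi(0)=\Xi(1)=0.$$

The envelope $\Xi$ is smooth and of any height. The waveform $f$ is smooth and even, with $f(\tau+\pi)=-f(\tau)$. A single tone has $f=\cos$ and holds $\bar n=\xi^2/4\lambda^2$ photons.

Two averages over the drive phase $\tau=\omega t$ describe the pulse:

$$B_0(\xi)=\overline{\cos[\xi f(\tau)]},\qquad B_1(\xi)=\overline{\cos\tau\,\sin[\xi f(\tau)]}.$$

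For a single tone these are the Bessel functions $J_0$ and $J_1$. The averaged transmon is

$$\bar H(E)=K-E\cos\hat\varphi,\qquad E=E_JB_0(\xi).$$

Its well collapses at the first zero of $J_0$, $\xi_*=2.405$. This is about 1550 photons at the coupling of Ref. [4].

Let $|j,E\rangle$ be the eigenstate of $\bar H(E)$ that continues the undriven level $|j\rangle$. When $2n_g$ is an integer, the continuation is taken at fixed parity. Write $c_j=\langle j,E|\cos\hat\varphi|j,E\rangle$.

## IV. Results and Discussion

**Theorem 2.** *Fix $E_J$, $E_C$, $n_g$, a level $j$, the functions $f$ and $\Xi$, and the positive numbers $\lambda E_JT$ and $\kappa T$. There are constants $C$ and $\omega_0$ such that the following holds for all $\omega\ge\omega_0$ and $0<\lambda\le1$. Starting from $|j\rangle$ and vacuum, the final state of transmon, cavity and line satisfies*

$$\big\|\Psi(T)-e^{i\gamma_j}|j\rangle\,|\beta_j(T)\rangle\,|{\rm out}_j\rangle\big\|\le C\left(\lambda+e^{-M}/\lambda\right) \tag{4}$$

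*for some phase $\gamma_j$. Here $|\beta_j\rangle$ is a cavity coherent state, $|{\rm out}_j\rangle$ is the coherent output pulse of amplitude $\sqrt\kappa\,\beta_j(t)$, and in the rotating frame*

$$\dot\beta_j=-\tfrac\kappa2\beta_j-i\lambda G_j,\qquad \beta_j(0)=0,\qquad G_j=E_JB_1(\xi)\,c_j+O(1/\omega). \tag{5}$$

By linearity, the theorem also describes superpositions of levels. The transition probability is at most the square of the right side of Eq. (4). Once $\omega\ge16E_C\ln^2(1/\lambda)$, it is $O(\lambda^2)$, which is $O(1/\bar n)$ at fixed $\xi$. The required frequency therefore grows only as the squared logarithm of the photon number.

Nothing restricts the pulse to $\xi<\xi_*$. The transmon may lose its well, enter the inverted well, and return to its initial level.

Equation (5) describes an ideal longitudinal readout [8]. The reduction of dispersive to longitudinal readout under strong drive is known [9,10], and the leading term of $G_j$ appears in Ref. [5]. Our contribution is the error bound (4). Its proof applies the standard adiabatic construction of a corrected state [11] to the Floquet modes and the quantum field together.

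The signal is set by the difference between the two forces,

$$F=s\,\lambda E_J,\qquad s=|B_1(\xi)\,(c_0-c_1)|.$$

At efficiency $\eta$, the steady state measurement rate is $\Gamma_m=2\eta F^2/\kappa$. Matched homodyne detection has assignment error $\tfrac12{\rm erfc}\sqrt{\eta S/2}$, with $S=\kappa\int_0^T|\beta_0-\beta_1|^2dt$, up to a term of the order of Eq. (4).

While the well is deep, $c_0-c_1\simeq\sqrt{2E_C/E}$, so $s$ is of order $\sqrt{E_C/E_J}$. Near the collapse, $s$ is of order one.

**Corollary.** *With a single tone and no qubit gates:*

*(i) At $n_g=1/2$ and $\xi=\xi_*$, $s=J_1(\xi_*)=0.519$.*

*(ii) Let $E_J/E_C\ge32$, and sweep $\xi$ linearly between the points below $\xi_*$ where $E=10E_C$ and $E=2E_C$. For every gate charge, the time average of $s$ exceeds $0.21$.*

The region of the collapse thus gives a measurement rate larger than that of ordinary dispersive readout by a factor of order $E_J/E_C$.

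In case (i) the drive turns the transmon into a Cooper pair box at its sweet spot, where the two states carry different supercurrents, as in the quantronium [12]. The qubit levels cross at this point, but a symmetry of the driven circuit prevents them from mixing. The signal therefore does not vanish at the collapse. This case requires control of the gate charge, including its quasiparticle parity. Case (ii) requires no such control.

We now ask how large the signal can be made.

**Theorem 3.** *(a) Allow any $\theta(t)$ and any additional control Hamiltonian acting on the transmon alone. For any two initial transmon states, with the same initial cavity state,*

$$|\langle a\rangle_0-\langle a\rangle_1|\le\frac4\pi\lambda E_J\,\frac{2}{\kappa}\left(1-e^{-\kappa t/2}\right)+\frac{\lambda E_J}{\omega}. \tag{6}$$

*(b) For every $\delta>0$, every gate charge, and all sufficiently large $E_J/E_C$, there are a waveform $f$, an amplitude $\xi$ and a level $k$ such that $|B_1(\xi)(c_0-c_k)|\ge4/\pi-\delta$. With a single tone, the same holds with $4/\pi$ replaced by $2\max J_1=1.164$.*

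A constant force $F$ separates the two cavity states by $F(2/\kappa)(1-e^{-\kappa t/2})$. Part (a) therefore says that $s\le4/\pi$, up to the small last term. When added noise dominates the record, as in Ref. [4], this bound on the mean signal also limits the signal to noise ratio.

To use part (b), we shelve $|1\rangle$ in $|k\rangle$ with an ideal gate, as in Ref. [13], apply the pulse, and undo the gate. Theorem 2 holds for levels $0$ and $k$, so the whole sequence is QND. The ramps may occupy any fixed small fraction of $T$. The constant $4/\pi$ is therefore optimal, and demanding a QND measurement does not lower it.

**Table I.** Signal strength and relative measurement rate at equal $\lambda E_J$, $\kappa$ and $\eta$, to leading order in $\lambda$ and $1/\omega$. The first two rows are inferred from published parameters (section SI). The last two are limits as $E_J/E_C\to\infty$.

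| Operating point | $s$ | Relative rate |
|---|---|---|
| Ref. [4], 109 photons | 0.051 | 1 |
| Ref. [3], 92 photons | 0.083 | 2.7 |
| Sweep, any gate charge | > 0.21 | > 17 |
| Collapse point, $n_g=1/2$ | 0.519 | 105 |
| Shelving, single tone | 1.164 | 530 |
| Shelving, shaped waveform (optimal) | 1.273 | 630 |

These results have three limitations.

1. They do not certify a fidelity for an existing device. Theorem 1 would require a cavity above 41 GHz for the transmon of Ref. [4], and we have not evaluated $C$ or $\omega_0$. The constant $C$ is not uniform in $n_g$ for pulses that reach the collapse. We do not claim to improve on measured error rates such as those of Refs. [3,14].
2. Inelastic scattering of readout photons [15] is included in Eq. (4), but it is not removed. A perturbative estimate at the collapse point gives a leakage of $\kappa T(F/16E_C)^2$. For the transmon of Ref. [4], this is about nine times the weak drive estimate at the same $F$, so filtering the output remains useful.
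3. The model omits qubit decay, charge noise, spurious modes and pair breaking. At 34.7 GHz, three photons can break a Cooper pair in aluminum [3,4]. Operation at $\xi\approx2$ would need a junction with a larger gap, or lower cavity and qubit frequencies.

## V. Conclusion

We have shown that the transmon–cavity Hamiltonian places no ceiling on the drive amplitude of a QND readout, provided the cavity frequency is high enough and the coupling is weak. Resonant transitions are bounded uniformly in the amplitude, and the escape from the well is reversible. What limits the readout is the critical current of the junction, through the sharp bound $F\le(4/\pi)\lambda E_J$. Recent high frequency experiments use less than a tenth of this force. The remainder could compensate for the low detection efficiency at millimeter wave frequencies, or give the same readout speed with a much smaller idle dispersive shift.

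---

# Supplemental Material

## SI. Hamiltonian and Device Parameters

Write $N=\hat n-n_g$. Up to a constant displacement of $a$, the coupled Hamiltonian of Ref. [4] is

$$4E_C^0N^2-E_J\cos\hat\varphi+\omega a^\dagger a-igN(a-a^\dagger).$$

Set $\lambda=g/\omega$. The last two terms equal $\omega(a+i\lambda N)^\dagger(a+i\lambda N)-\omega\lambda^2N^2$. Conjugation by $e^{i\lambda N(a+a^\dagger)}$ maps $a+i\lambda N$ to $a$, and $e^{i\hat\varphi}$ to $e^{i\hat\varphi+i\lambda(a+a^\dagger)}$. This gives Eq. (3) at $\theta=0$, with $4E_C=4E_C^0-\omega\lambda^2$. We take the Markovian damping to act on this mode.

A cavity drive displaces $a$ by a classical amplitude $\alpha(t)$ and produces $\theta=\lambda(\alpha+\alpha^*)$. Higher harmonics of $\theta$ can be supplied by a charge drive proportional to $\dot\theta\,\hat n$.

For weak drive, $J_0(\xi)\simeq1-\lambda^2\bar n$ and $\omega_q\simeq\sqrt{8E_CE}$. Hence $|\chi|\simeq\lambda^2\sqrt{2E_JE_C}$ and $F\simeq|\chi|\sqrt{\bar n}$. These relations give the following values, with all frequencies divided by $2\pi$.

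| Device | $E_J$ | $E_C$ | $\lvert\chi\rvert$ | $\bar n$ | $\lambda$ | $F$ | $\lambda E_J$ |
|---|---|---|---|---|---|---|---|
| Ref. [4] | 10.23 GHz | 129 MHz | 1.515 MHz | 109 | 0.0305 | 15.8 MHz | 312 MHz |
| Ref. [3] | 2.195 GHz | 36 MHz | 0.90 MHz | 92 | 0.0476 | 8.6 MHz | 104 MHz |

## SII. Charge Localization: Proof of Theorem 1

For periodic functions of $\tau$, let $\|\cdot\|_2$ be the root mean square norm. Let $P$ project onto the charges with $K_m<\omega-2E_J$, and define the Floquet operator $Q=PhP-i\omega\partial_\tau$.

Without the Josephson term, $Q$ has eigenvalues $K_m+l\omega$ with $l\in\mathbb Z$. Clusters with different $l$ are more than $2E_J$ apart, and the Josephson term has norm at most $E_J$. The clusters therefore stay disjoint as this term is turned on, and each ordered eigenvalue moves by at most $E_J$.

We define $u_0,u_1$ as the eigenfunctions for the two lowest eigenvalues of the $l=0$ cluster. At $\theta=0$ they are the two lowest eigenstates of $PhP$. The two smallest $K_m$ are at most $4E_C$, so both quasienergies satisfy

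$$-E_J\le\varepsilon\le4E_C+E_J.$$

Let $u$ be either mode. It solves a Schrödinger equation in $\tau$, so we may take $\|u(\tau)\|=1$ for all $\tau$. From here on, $u_m$ denotes its component of charge $m$. These components obey

$$(K_m-\varepsilon-i\omega\partial_\tau)u_m=\tfrac{E_J}2\left(e^{i\theta}u_{m-1}+e^{-i\theta}u_{m+1}\right).$$

For $m\in S_\pm$ we have $p_m\ge1$, and the distance from $K_m-\varepsilon$ to $\omega\mathbb Z$ is at least

$$\min(K_m-4E_C-E_J,\;\omega-K_m-E_J)=(p_m+1)E_J/2.$$

Parseval's identity then gives

$$(p_m+1)\|u_m\|_2\le\|u_{m-1}\|_2+\|u_{m+1}\|_2.$$

Start at the outermost charge in $S_+$, where $u_{m+1}=0$, and move inward. Whenever $\|u_{m+1}\|_2\le\|u_m\|_2$, the inequality gives $\|u_m\|_2\le\|u_{m-1}\|_2/p_m\le\|u_{m-1}\|_2$, so the step can be repeated. The outermost component is thus at most $\prod_{S_+}p_m^{-1}$ times the component just inside $S_+$. The same holds for $S_-$.

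The two inner components are distinct, so their squared norms sum to at most one. Only the two outermost components couple out of the range of $P$. Hence $\|(1-P)hu\|_2\le r$.

The state $e^{-i\varepsilon t}u(\omega t)$ solves the full Schrödinger equation up to this residual. By Duhamel's formula, its distance from the true state is at most $\int_0^t\|(1-P)hu\|\,dt'$. Covering $[0,t]$ by whole periods and applying the Cauchy–Schwarz inequality bounds this by $r(t+2\pi/\omega)$. The transition probability is at most the square of this distance.

For the asymptotic form, fix a small $\delta>0$. On each side, at least $M(\sqrt{1-\delta}-\sqrt\delta)-1$ charges satisfy $\delta\omega\le K_m\le(1-\delta)\omega$. For large $\omega$, each has $p_m\ge\delta\omega/E_J$. Letting $\delta\to0$ completes the proof. ∎

**The example.** With $x=|m-n_g|$, the parameters of section II give

$$p(x)=\min(0.288x^2-6.873,\;62.755-0.288x^2)/2.195.$$

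At $x=6,7,\dots,14$, the values of $p$ exceed

$$1.59,\ 3.29,\ 5.26,\ 7.49,\ 9.98,\ 12.7,\ 9.69,\ 6.41,\ 2.87.$$

Each of $S_\pm$ contains the points $x=6+\sigma,\dots,13+\sigma$ for some $\sigma\in[0,1)$. The function $\ln p$ is concave on $[6,14]$, being a minimum of two concave functions. The product over these eight points is therefore smallest at $\sigma=0$ or $\sigma=1$, and it exceeds $1.62\times10^6$ in both cases. This gives $r/2\pi<0.68$ kHz.

## SIII. Readout Dynamics: Proof of Theorem 2

Constants in this section are independent of $\lambda$ and $\omega$, and uniform over the range of $\xi$. Our scaling gives $T=O(1/\lambda)$, $\kappa=O(\lambda)$, $\dot\xi=O(\lambda)$ and $\ddot\xi=O(\lambda^2)$. We write

$$h=K-E_J\cos[\hat\varphi+\xi f(\tau)],\qquad v=E_J\sin[\hat\varphi+\xi f(\tau)].$$

We now let $P$ project onto $K_m\le\omega/2$, and again set $Q=PhP-i\omega\partial_\tau$.

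### A. The averaged levels stay isolated

If $2n_g\notin\mathbb Z$, the spectrum of $\bar H(E)$ is simple for every real $E$. A double eigenvalue would give two independent solutions of Mathieu's equation with the same Floquet multiplier $e^{-2\pi in_g}$. This is impossible, because the monodromy matrix has determinant one.

If $2n_g\in\mathbb Z$, then $\bar H$ commutes with the reflection $R:(\hat\varphi,N)\to(-\hat\varphi,-N)$. In each parity sector it is a tridiagonal matrix on a half line, and its spectrum there is simple. For $E\ne0$, an eigenvector is fixed by its first entry. For $E=0$, the $K_m$ within a sector are distinct.

The undriven level $|j\rangle$ is nondegenerate [16], so it has definite parity. The operation that combines $R$ with $\tau\to\tau+\pi$ commutes with both $Q$ and $e^{\pm i\tau}v$. When $2n_g\in\mathbb Z$, we work throughout in its eigenspace that contains $|j,E\rangle$.

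In either case, compactness gives a $\Delta>0$ such that the eigenvalue $e_j(E)$ lies at least $3\Delta$ from the rest of the relevant spectrum for all $|E|\le E_J$.

### B. Floquet modes

Take $z$ with $\Delta\le|z-e_j|\le2\Delta$. Split $Q-z$ into blocks according to whether a function is independent of $\tau$ or has zero mean. Split $\bar H-z$ into blocks using $P$.

Both operators have first diagonal block $P(\bar H-z)P$ and off diagonal blocks of norm at most $E_J$. In both, the second diagonal block has an inverse of norm $O(1/\omega)$. For $Q$ this is because $|K_m+l\omega|\ge\omega/2$ when $l\ne0$. For $\bar H$ it is because $K_m>\omega/2$ outside the range of $P$.

Since $\|(\bar H-z)^{-1}\|\le1/\Delta$, the Schur complement formula shows that for large $\omega$ both resolvents exist and equal $[P(\bar H-z)P]^{-1}\oplus0+O(1/\omega)$.

Integrate around $|z-e_j|=\Delta$. It follows that $Q$ has exactly one eigenvalue $\varepsilon(\xi)$ inside this circle, and that it is simple and at least $\Delta$ from the rest of the spectrum. Its normalized eigenfunction is $u=|j,E\rangle+O(1/\omega)$ in the norm $\|\cdot\|_2$, up to a phase.

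The $\xi$ derivatives of $Q$ are bounded independently of $\omega$. Hence so are those of $\varepsilon$, of $u$, and of the reduced resolvent. We choose the phase of $u$ so that $\overline{\langle u|\partial_\xi u\rangle}=0$.

Define $G=\overline{e^{i\tau}\langle u|v|u\rangle}$. The symmetries of $f$ give $\overline{e^{i\tau}\cos\xi f}=0$ and $\overline{e^{i\tau}\sin\xi f}=B_1$. Therefore $G=E_JB_1c_j+O(1/\omega)$, as stated in Eq. (5).

### C. First order corrections

Let $w_+$, $w_-$ and $w_0$ be the solutions, orthogonal to $u$, of

$$(Q-\varepsilon)w_+=(Pe^{i\tau}v-G)u,\quad (Q-\varepsilon)w_-=(Pe^{-i\tau}v-G^*)u,\quad (Q-\varepsilon)w_0=i\partial_\xi u. \tag{S1}$$

Each right side is orthogonal to $u$. The solutions therefore exist, and they and their $\xi$ derivatives are $O(1)$ in $\|\cdot\|_2$. We need two further estimates for any solution of $(Q-\varepsilon)w=y$.

*Pointwise size.* Since $PhP$ is Hermitian, $|\partial_\tau\|w\||\le\|y\|/\omega$. Thus

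$$\sup_\tau\|w\|\le\|w\|_2+(2\pi/\omega)\|y\|_2. \tag{S2}$$

It follows that $u$, $w_\pm$, $w_0$ and their $\xi$ derivatives are $O(1)$ at every $\tau$.

*Decay in charge.* Call a charge *outer* if $\omega/8\le K_m\le\omega/2$. There are at least $M/\sqrt8-1$ outer charges on each side of $n_g$. Number them $\ell(m)=1,2,\dots$ going outward on each side, and set $\ell=0$ for the inner charges. Define $\|w\|_*=\max_me^{3\ell(m)}\|w_m\|_2$.

For large $\omega$ and outer $m$, the distance from $K_m-\varepsilon$ to $\omega\mathbb Z$ is at least $\omega/9$. Hence

$$\tfrac\omega9\,e^{3\ell(m)}\|w_m\|_2\le e^3E_J\|w\|_*+\|y\|_*.$$

For $\omega\ge18e^3E_J$, this implies $\|w\|_*\le\|w\|_2+18\|y\|_*/\omega$.

The operators $Pv$ and $\partial_\xi Q$ are bounded in $\|\cdot\|_*$, because they change the charge by one. Apply the estimate first to $u$. Apply it next to $\partial_\xi u$, which solves $(Q-\varepsilon)\partial_\xi u=-(\partial_\xi Q-\varepsilon')u$, and then to Eq. (S1). All of these functions are $O(1)$ in $\|\cdot\|_*$.

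Since $3/\sqrt8>1$, their two outermost components are $O(e^{-M})$. The argument leading to Eq. (S2), applied to a single component, makes this bound pointwise in $\tau$.

At $\xi=0$, the mode $u$ is independent of $\tau$ and is an eigenvector of $P\bar HP$. Its residual under $\bar H$ is $O(e^{-M})$. The gap then gives $u=|j\rangle+O(e^{-M})$, up to a phase.

### D. Error of the approximate state

In the rotating frame of the cavity, set $x=\lambda(ae^{-i\tau}+a^\dagger e^{i\tau})$. Since $x$ commutes with $\hat\varphi$, Taylor's theorem gives

$$H=h+xv+V_2,\qquad |V_2|\le E_Jx^2/2.$$

The joint state obeys the norm preserving quantum stochastic Schrödinger equation [17]

$$d\Psi=\left(-iH-\tfrac\kappa2a^\dagger a\right)\Psi\,dt+\sqrt\kappa\,a\Psi\,dB^\dagger, \tag{S3}$$

where $dB^\dagger$ creates a photon in the line and $dB\,dB^\dagger=dt$. The force on the cavity is bounded, so all photon number moments stay finite.

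Let $\Omega(t)$ be the state of cavity and line that starts from vacuum and solves Eq. (S3) with $H$ replaced by $h_1=\lambda(Ga^\dagger+G^*a)$. This is a linearly driven cavity, so $\Omega=|\beta_j\rangle|{\rm out}_j\rangle$ up to a phase. Since $|\beta_j|\le\lambda E_JT$, every moment of $a$ and $a^\dagger$ in $\Omega$ is $O(1)$.

Our approximate solution is

$$\Phi=e^{-i\int_0^t\varepsilon\,dt'}Z\,\Omega,\qquad Z=u+A,\qquad A=-\lambda(w_+a^\dagger+w_-a)+\dot\xi\,w_0,$$

evaluated at $\xi=\xi(t)$ and $\tau=\omega t$. Substituting it into Eq. (S3) leaves a residual $\mathcal R\,dt+\mathcal S\,dB^\dagger$. Omitting the common phase,

$$\mathcal S=\sqrt\kappa\,[Z,a]\,\Omega=\sqrt\kappa\,\lambda w_+\Omega,$$

$$\mathcal R=i\left[(h-i\omega\partial_\tau-\varepsilon)Z-i\dot Z+xvZ-Zh_1+V_2Z\right]\Omega+\tfrac\kappa2[a^\dagger a,Z]\,\Omega.$$

The dot denotes the time derivative at fixed $\tau$.

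Within the range of $P$, the terms of order one vanish because $(Q-\varepsilon)u=0$. The terms of order $\lambda$ cancel by Eq. (S1). What remains is

$$\mathcal R=i\left[-i\dot A+xvA-Ah_1+V_2Z+(1-P)(hZ+xvu)\right]\Omega+\tfrac\kappa2[a^\dagger a,A]\,\Omega.$$

By part C, the term containing $1-P$ is $O(e^{-M})$, and every other term is $O(\lambda^2)$. Also $\|\mathcal S\|^2=O(\lambda^3)$ and $\sqrt\kappa\,\|a^\dagger\mathcal S\|=O(\lambda^2)$.

For the difference $D=\Phi-\Psi$, the Itô rule gives

$$\frac{d}{dt}\|D\|^2=2\,{\rm Re}\langle D|\mathcal R+\sqrt\kappa\,a^\dagger\mathcal S\rangle+\|\mathcal S\|^2.$$

Initially, $\|D\|=O(\lambda+e^{-M})$. Set $Y=\sup_{t\le T}\|D\|$. Integrating over $T=O(1/\lambda)$ yields

$$Y^2\le C(\lambda+e^{-M})^2+CY(\lambda+e^{-M}/\lambda)+C\lambda^2.$$

Hence $Y=O(\lambda+e^{-M}/\lambda)$. At $t=T$ we have $\xi=0$ again, so $\Phi$ equals $|j\rangle\,\Omega$ up to a phase and an error $O(\lambda+e^{-M})$. This proves Eq. (4). ∎

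## SIV. Signal Strength

### A. Proof of the Corollary

(i) At $n_g=1/2$, levels 0 and 1 are the lowest even and lowest odd states. At $E=0$ they become $(|n{=}0\rangle\pm|n{=}1\rangle)/\sqrt2$. Hence $c_0=1/2$, $c_1=-1/2$, and $s=J_1(\xi_*)$.

(ii) Let $a_i(q)$ and $b_i(q)$ be the Mathieu characteristic values, with $q=E/2E_C$. For every gate charge, $e_0/E_C\in[a_0,b_1]$ and $e_1/E_C\in[a_1,b_2]$. The tabulated values [16] are

$$a_0(1)=-0.4551,\quad b_2(1)=3.9170,\quad b_1(5)=-5.7901,\quad a_1(5)=1.8582.$$

So $e_1-e_0\le4.373E_C$ at $E=2E_C$, and $e_1-e_0\ge7.648E_C$ at $E=10E_C$.

The Hellmann–Feynman theorem gives $d(e_1-e_0)/dE=c_0-c_1$, and we have $dE/d\xi=-E_JJ_1$. Over the sweep, therefore,

$$\int J_1\,(c_0-c_1)\,d\xi\ge3.275\,E_C/E_J.$$

Because $10E_C/E_J\le0.3125<J_0(1.842)$, the sweep lies within $[1.842,\xi_*]$, where $J_1\ge0.519$. Its length is thus at most $8E_C/(0.519E_J)$. The average of $s$ is at least $3.275\times0.519/8>0.21$. ∎

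### B. Proof of Theorem 3(a)

Controls on the transmon commute with $a$. In the laboratory frame, exactly,

$$\frac{d\langle a\rangle}{dt}=-\left(i\omega+\tfrac\kappa2\right)\langle a\rangle-i\lambda E_J\big\langle\sin[\hat\varphi+\theta+\lambda(a+a^\dagger)]\big\rangle.$$

The last expectation value is real and lies in $[-1,1]$. Its values for the two preparations therefore differ by at most 2. For a suitable phase $\vartheta$,

$$|\langle a\rangle_0-\langle a\rangle_1|\le2\lambda E_J\int_0^te^{-\kappa(t-t')/2}\,|\cos(\omega t'+\vartheta)|\,dt'.$$

The function $|\cos z|-2/\pi$ has an antiderivative bounded by $0.22$. Integration by parts shows that replacing $|\cos|$ by $2/\pi$ changes the integral by at most $0.44/\omega$. This gives Eq. (6). ∎

### C. Proof of Theorem 3(b)

Take $f(\tau)=\tanh(L\cos\tau)$ and $0<\xi<\pi/2$. Then $B_0\ge\cos\xi>0$, and $B_1\to(2/\pi)\sin\xi$ as $L\to\infty$. Fix $\xi$ and $L$ so that $B_1$ is as close to $2/\pi$ as required. For a single tone, take instead $\xi=1.841$, where $J_1$ has its maximum $0.582$ and $J_0=0.316>0$.

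In both cases $E/E_C\to\infty$ as $E_J/E_C\to\infty$. It remains to show that $c_0\to1$, and that $c_k\to-1$ for a suitable choice of level.

Set $\nu=\sqrt{4E_C/E}$. Then $\bar H/E=(\nu N)^2-\cos\hat\varphi$ is a semiclassical operator with Planck constant $\nu$ and principal symbol $p^2-\cos\varphi$.

A wave packet of width $\sqrt\nu$ at $\varphi=0$ gives $e_0/E\le-1+O(\nu)$. Since $K\ge0$, we have $c_0\ge-e_0/E$, so $c_0\to1$.

The same packet placed at $\varphi=\pi$ satisfies $\|(\bar H/E-1)\psi\|=O(\nu)$. Hence some level $k$ has $e_k/E\to1$.

We now use a standard result on semiclassical measures [18]. Every sequence of normalized eigenfunctions with converging energy has a subsequence whose phase space distributions converge to a probability measure. This measure is supported on the limiting energy surface, which here is compact, and it is invariant under the classical flow.

The energy surface is the pendulum separatrix, on which every orbit tends to $(\varphi,p)=(\pi,0)$. By Poincaré recurrence, the only invariant probability measure on it is the point mass at $(\pi,0)$. This is the known concentration of eigenfunctions at an unstable equilibrium [19]. Thus $c_k\to-1$ and $c_0-c_k\to2$. ∎
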